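\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NID}{\mathrm{NID}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Oscillations of the normalized information distance]
{Tight Bounds for the Oscillations of the Normalized Information Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

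\begin{abstract}
We determine how often a computable approximation of the normalized
information distance must oscillate. Once both strings are longer than a
fixed constant, the answer is linear in the length of the longer one. This
settles a question of Ambos-Spies, Merkle, and Terwijn, and improves the
bound $\Omega(n/\log n)$ of Bauwens and Blinnikov. If an error $\eps<1/2$ is
allowed on strings of length~$n$, the optimal number of oscillations is of
order $1+2\ln(1+\eps n)/\ln\frac{1}{1-2\eps}$, and this expression has the
correct leading constant whenever $\eps n\to\infty$. We also find the leading
constant for the total variation.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Normalized information distance}
Let $\K$ denote prefix-free Kolmogorov complexity, and put
\[
E(x,y)=\max\{\K(x|y),\K(y|x)\},\qquad M(x,y)=\max\{\K(x),\K(y)\}.
\]
The \emph{normalized information distance} of binary strings $x$ and $y$ is
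the quotient $\NID(x,y)=E(x,y)/M(x,y)$. Approximating the four complexities
from above yields a computable approximation of $\NID$. On strings of length
at most $n$ it has at most $2n+O(\log n)$ \emph{phases}, that is, stretches
during which it moves in one direction only. Ambos-Spies, Merkle, and
Terwijn~\cite{AMT} proved that no computable approximation has a bounded
number of phases, so that $\NID$ lies outside their oscillation hierarchy.
They asked how the number of phases depends on the lengths of $x$ and~$y$.

Our main result, Theorem~\ref{thm:main}, says that the answer is
$\Theta(\max\{|x|,|y|\})$ as soon as both lengths exceed a constant. The
constant factor in the lower bound is the same for all approximations. It
follows that $\NID$ stays outside the oscillation hierarchy even when one
argument is fixed to a suitable string.

We also determine what is gained by allowing an error $\eps<1/2$ in the
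limit, where $\eps$ may depend on the common length $n$ of the strings. Let
\begin{equation}\label{eq:Phi}
\Phi(n,\eps)=\frac{2\ln(1+\eps n)}{\ln\frac1{1-2\eps}}\quad(\eps>0),
\qquad \Phi(n,0)=n .
\end{equation}
By Proposition~\ref{prop:upper} and Theorem~\ref{thm:tradeoff}, the optimal
number of phases is $\Theta(\Phi+1)$ throughout the range $0\le\eps<1/2$, and
it is $(1+o(1))\Phi+O(1)$ whenever $\eps n\to\infty$. For fixed rational
$\eps$, the optimal total variation is $(2\kappa(\eps)+o(1))\ln n$, where
\begin{equation}\label{eq:kappa}
\kappa(\eps)=\sup_{0<\rho<1}\frac{1-2\eps-\rho}{\ln(1/\rho)} .
\end{equation}
This is the solution in $(0,1]$ of $\kappa(1-\ln\kappa)=1-2\eps$; in
particular $\kappa(0)=1$. For the number of phases of exact approximations
there is no machine-independent leading constant: it can be arbitrarily
small~\cite{BB}, and it can be arbitrarily close to~$2$
(Proposition~\ref{prop:machine}).

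\subsubsection*{Related work}
The distance $\NID$ is due to Li et al.~\cite{LCLMV}. Terwijn, Torenvliet,
and Vit\'anyi~\cite{TTV} showed that it is approximable neither from below
nor from above, and conjectured the theorem of~\cite{AMT}.

The strongest earlier bounds known to us are those of Bauwens and
Blinnikov~\cite{BB}. For exact approximations on strings of length $n$ they
obtain $\Omega(n/\log n)$ phases, and $\Omega(n)$ phases for a variant of
$\NID$ built from plain, length-conditional complexity. They mention a plan to
prove $\Omega(n)$ for $\NID$ itself; we know of no published proof. For fixed
$\eps<1/2$ they obtain $\Omega((1-2\eps)^2\log n)$ phases and total variation
at least $\frac1{100}(1-2\eps)^2\log n$, and they bound the total variation of
the obvious approximation by $2\ln n+O(1)$. Like~\cite{BB}, we maintain a
shrinking set of candidate pairs and lower numerator and denominator in turn.
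We avoid the logarithmic loss by an amortized bound on the compression of the
surviving candidates (Lemma~\ref{lem:excess}).

For the complexity function itself, Beigel et al.~\cite{Beigel} proved that
linearly many guesses are needed to enumerate its value. The phenomenon behind
Theorem~\ref{thm:main} is related to the fact that $\K(x)$ can be complex
given~$x$, see G\'acs~\cite{Gacs} and Bauwens and Shen~\cite{BS}.
Lemma~\ref{lem:header} uses the fixed-point idea that underlies Levin's
formula $\mathrm{C}(x)=\K(x|\mathrm{C}(x))+O(1)$, as explained in~\cite{BS}.

\subsubsection*{Notation}
The set of natural numbers is $\omega$, the empty string is $\lambda$, and
$h\sqsubseteq x$ means that $h$ is a prefix of $x$. We write $\oplus$ for
bitwise addition modulo~$2$ and $\log$ for the binary logarithm. A tuple of
natural numbers is coded by a string $\langle a_1,\dots,a_t\rangle$ in which
each entry $a$ occupies a self-delimiting field of at most $2\log(a+1)+2$
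bits, and a final bit marks the end. These codes form a decidable prefix-free
set, and we call them \emph{headers}.

\subsubsection*{Prefix-free Kolmogorov complexity}
We fix an optimal prefix-free machine~$U$ and let $\K(x)=\K(x|\lambda)$. The
following facts are standard~\cite{DH,LV}. For every $y$ we have Kraft's
inequality $\sum_x2^{-\K(x|y)}\le1$, so all complexities are positive. For
some constant $c_0\in\omega$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\K(x)\le|x|+2\log(|x|+1)+c_0,\qquad \K(x|y)\le\K(x)+c_0,\\
\K(x|y)\le|x|+c_0\quad\text{if }|x|=|y| .
\end{gathered}
\end{equation}
By the \emph{coding theorem}, if $p(x|y)\ge0$ is approximable from below and
$\sum_xp(x|y)\le1$ for all $y$, then $p(x|y)=O(2^{-\K(x|y)})$. A
\emph{request set} is a c.e.\ set $R$ of triples $(x,y,l)$ such that, for each
condition $y$, the weights $2^{-l}$ of the triples with that condition sum to
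at most~$1$. By the \emph{Kraft--Chaitin theorem}, there is then a prefix-free
machine whose complexity function is $R(x|y)=\min\{l:(x,y,l)\in R\}$, where
$\min\emptyset=\infty$.

Let $\K_s$ be a computable integer-valued approximation of $\K$ that is
nonincreasing in $s$. By taking minima we may assume that every $\K_s$
satisfies~\eqref{eq:basic}. We define $E_s$, $M_s$, and $\NID_s=E_s/M_s$ from
$\K_s$ in the obvious way.

\subsubsection*{Outline}
Section~\ref{sec:approx} contains the definitions and the upper bounds, and
Section~\ref{sec:tools} two lemmas used in all lower bounds. In
Section~\ref{sec:tradeoff} we treat strings of equal length and arbitrary
error. The main theorem is proved in Section~\ref{sec:main}.

\section{Effective approximations and their oscillations}\label{sec:approx}

\subsubsection*{Phases, variation, and error}
\begin{definition}
An \emph{estimator} is a computable rational-valued function $f(x,y,s)$ of two
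strings and a \emph{stage} $s\in\omega$. Given $x$ and $y$, consider the
increments $f(x,y,s+1)-f(x,y,s)$. The number $\osc_f(x,y)$ of \emph{phases} is
the least number of intervals into which $\omega$ can be split so that no
interval carries increments of both signs; it may be infinite. The \emph{total
variation} $\var_f(x,y)$ is the sum of the absolute values of the increments,
and
\[
\err_f(x,y)=\limsup_{s\to\infty}|f(x,y,s)-\NID(x,y)| .
\]
We write $\osc_f(n)$, $\var_f(n)$, and $\err_f(n)$ for the maxima over all $x$
and $y$ of length~$n$. An \emph{approximation} of $\NID$ is an estimator with
error $0$ on all pairs.
\end{definition}

Phases are thus counted as in~\cite{AMT}, and $\NID$ is in the oscillation
hierarchy if and only if $\osc_f$ is bounded for some approximation $f$.

\begin{remark}\label{rem:swings}
A \emph{swing of depth} $\Gamma>0$ on $(x,y)$ is a triple of stages $s<t<s'$
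such that $f(x,y,s)$ and $f(x,y,s')$ are both at least $f(x,y,t)+\Gamma$. We
say that $f$ has $J$ swings if there are $J$ such triples whose intervals
$[s,s')$ are disjoint. In that case $\osc_f(x,y)\ge2J$ and
$\var_f(x,y)\ge2J\Gamma$.
\end{remark}

\subsubsection*{Upper bounds}
The approximation $\NID_s$ can decrease only when $E_s$ does. So
by~\eqref{eq:basic} it has at most $2n+O(\log n)$ phases on strings of length
at most~$n$. If an error is allowed, we use the familiar device of moving only
when forced to.

\begin{proposition}\label{prop:upper}
Let $\eps=\eps(n)$ be a computable function with rational values in $[0,1/2)$.
There is an estimator $f$ such that for all $n\ge1$ we have
$\err_f(n)\le\eps$ and
\begin{align*}
\osc_f(n)&\le\min\{2n,\ \Phi(n,\eps)+2/\eps\}+O(1),\\
\var_f(n)&\le2\kappa(\eps)\ln n+O(1).
\end{align*}
In particular $\osc_f(n)=O(\Phi(n,\eps)+1)$, and if $\eps n\to\infty$, then
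$\osc_f(n)\le(1+o(1))\Phi(n,\eps)+O(1)$.
\end{proposition}

\begin{proof}
On strings of different lengths let $f$ agree with $\NID_s$. Now fix $x$ and
$y$ of length $n$ and omit them from the notation. Let $f_0=\NID_0$, and let
$f_{s+1}$ be the point of $[\NID_{s+1}-\eps,\NID_{s+1}+\eps]$ closest
to~$f_s$. This sequence is eventually constant, has error at most $\eps$, and
stays in $[0,1+c_0]$. The integers $e_s=E_s-c_0$ are nonincreasing and satisfy
$1-c_0\le e_s\le\min\{n,M_s\}$.

Consider a decreasing phase that is not the first phase. Let $s$ be the stage
just after the last increase before it, let $t$ be the stage just after its
last decrease, and let $w=f_s-f_t>0$. Then $f_s=\NID_s-\eps$ and
$f_t=\NID_t+\eps$. Hence
\[
E_t=\NID_t\,M_t\le\NID_t\,M_s=E_s-(2\eps+w)M_s ,
\]
and therefore
\begin{equation}\label{eq:drop}
e_t<e_s\qquad\text{and}\qquad e_t\le(1-2\eps-w)e_s .
\end{equation}
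The intervals $[s,t)$ of different such phases are disjoint, so there are at
most $n+c_0$ such phases. If $\eps>0$, then at most $1/\eps+c_0$ of them have
$e_s<1/\eps$. The $j$th of the others satisfies
$1/\eps\le e_s\le(1-2\eps)^{j-1}n$, whence $j\le\Phi/2+1$. Since increasing
and decreasing phases alternate, the bound on $\osc_f$ follows.

The total variation is at most twice the total decrease plus $O(1)$. The first
phase and the at most $c_0$ phases with $e_t\le0$ contribute $O(1)$ to the
decrease. For every other decreasing phase, \eqref{eq:drop}
and~\eqref{eq:kappa} give
$w\le1-2\eps-e_t/e_s\le\kappa(\eps)\ln(e_s/e_t)$, and these terms sum to at
most $\kappa(\eps)\ln n$.

For the last sentence, note that
\begin{equation}\label{eq:Lambda}
\ln\tfrac1{1-2\eps}\le4\eps\qquad\text{for }0\le\eps\le\tfrac14 .
\end{equation}
Thus $2/\eps\le4\Phi/\ln(1+\eps n)+8$ for all $\eps>0$, while $\Phi\ge n/3$ if
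$\eps n\le1$ and $n\ge4$.
\end{proof}

\section{Headers and cylinders}\label{sec:tools}

\subsubsection*{Headers that know their complexity}
Each of our constructions works on the extensions of a header, which lists its
parameters. Among them is the complexity of the header itself. This is what
makes our constants independent of the estimator.

\begin{lemma}\label{lem:header}
There is a constant $c_1\in\omega$, depending only on $U$, with the following
property. For every tuple $w$ and every $m\in\omega$ there are $k,k'\in\omega$
such that the header $h=\langle w,k,k'\rangle$ satisfies
\begin{enumerate}[\rm(a)]
\item $k-c_1\le\K(h)\le k$ and $k'-c_1\le\K(h|m)\le k'$,
\item $k$, $k'$, and $|h|$ are at most $2|\langle w\rangle|+c_1$,
\item $\sum_{x\sqsupseteq h}2^{-\K(x)}\le2^{c_1-k}$.
\end{enumerate}
\end{lemma}

We call such a header \emph{calibrated for} $m$.

\begin{proof}
For $z\in\omega^2$ let
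$T(z)=(\K(\langle w,z\rangle),\K(\langle w,z\rangle|m))$. The header
$\langle w,z'\rangle$ can be computed from $\langle w,z\rangle$ and $z'-z$.
So in the maximum norm
\[
\|T(z)-T(z')\|\le O(\log(2+\|z-z'\|))\le\tfrac12\|z-z'\|+a
\]
for an integer $a$ that depends only on $U$. Let $z_0=(0,0)$ and
$z_{i+1}=T(z_i)+(2a+1,2a+1)$. The distances $d_i=\|z_{i+1}-z_i\|$ satisfy
$d_{i+1}\le d_i/2+a$, so $d_i\le2a+1$ for some $i$. Then $(k,k')=z_i$
satisfies (a) with the constant $4a+2$.

Since headers form a decidable prefix-free set, (a) gives
$k,k'\le|h|+O(1)$. Hence $|h|\le|\langle w\rangle|+O(\log(2+|h|))$, which
implies (b). The sum in (c), viewed as a function of an arbitrary header, is
approximable from below and has total at most~$1$. So (c) follows from (a) and
the coding theorem, after enlarging the constant.
\end{proof}

\subsubsection*{Excess}
Let $r_0>r_1>\dots>r_N\ge0$ be integers. For $u\in\{0,1\}^{r_0}$ let $[u]_i$
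be the set of the $2^{r_i}$ strings of length $r_0$ that agree with $u$ on the
first $r_0-r_i$ bits. We call these sets \emph{$i$-cylinders}. For a
nonnegative function $w$ on $\{0,1\}^{r_0}$ write $w(S)=\sum_{u\in S}w(u)$,
and for $i<N$ define the \emph{excess}
\[
X_iw(u)=2^{r_i}w(u)-2\,w\big([u]_i\setminus[u]_{i+1}\big).
\]
It compares the weight of $u$ with the weight of the strings that are
discarded on passing from $[u]_i$ to $[u]_{i+1}$. The point is that no string
is discarded twice.

\begin{lemma}\label{lem:excess}
\begin{enumerate}[\rm(a)]
\item The mean of $X_iw$ over any $i$-cylinder is at most $0$.
\item If $0\le w_i\le w$ pointwise for all $i<N$, then for every $u$,
\[
\sum_{i<N}2^{r_i}w_i(u)\le\sum_{i<N}X_iw_i(u)+2\,w(\{0,1\}^{r_0}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Over an $i$-cylinder $C$, the mean of $2^{r_i}w(u)$ is $w(C)$, and the mean of
$w([u]_i\setminus[u]_{i+1})$ is $(1-2^{r_{i+1}-r_i})w(C)\ge w(C)/2$. This
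gives (a). Part (b) holds because the sets $[u]_i\setminus[u]_{i+1}$ are
pairwise disjoint.
\end{proof}

We combine the lemma with the method of conditional expectations: if a
function has mean at most $0$ on a set, then it has mean at most $0$ on some
part of any given partition of that set.

\section{The trade-off between error and oscillation}\label{sec:tradeoff}

\subsubsection*{The construction}
The idea is to confine a pair $(x,y)$ to a shrinking computable set. Fixing
some bits of $x\oplus y$ lowers $E$ but not $M$, so the quotient falls. Fixing
the corresponding bits of $x$ then lowers $M$ but not $E$, so the quotient
rises again. The universal machine may interfere by compressing the strings
ahead of time. We choose the bits so that the accumulated excess stays
nonpositive, and then substantial interference occurs in few rounds only.

In order to cover Proposition~\ref{prop:machine} as well, we allow a small
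modification of $\K$. Given a request set $R$ and $c,d\in\omega$, let
\[
\K^{c,d}(x|y)=\min\{\K(x|y)+d,\ R(x|y)+c\},
\]
and let $\NID^{c,d}$ be defined from $\K^{c,d}$. By the Kraft--Chaitin
theorem, $\K^{c,0}=\K$ for all sufficiently large $c$.

\begin{proposition}\label{prop:construction}
There is a request set $R$ with the following property. Let $f$ be an
estimator, let $c,d\in\omega$, and let $n$ be sufficiently large in terms of
$f$, $c$, and $d$. Let $\rho,\theta\in(0,1)$ be multiples of $n^{-3}$, and let
$L\ge40\log n$ and $D\ge0$ be integers such that
\[
\Gamma:=(1-\rho)\Big(1-\frac{40\log n}{L}\Big)-\frac{2D}{L}-2\theta>0 .
\]
Put $\ell_0=\lfloor n-\sqrt n\rfloor$ and
$\ell_{i+1}=\lfloor\rho\ell_i\rfloor$, and let $N$ be the number of $i\ge1$
with $\ell_i\ge L$. Suppose that
\begin{equation}\label{eq:hyp}
\limsup_{s\to\infty}|f(x,y,s)-\NID^{c,d}(x,y)|<\theta
\quad\text{for all $x,y$ of length $n$.}
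\end{equation}
Then on some pair of strings of length $n$, the estimator $f$ has at least
\[
\big(1-2^{c_1+5+c-d-D}\big)N-1
\]
swings of depth $\Gamma$.
\end{proposition}

\begin{proof}
We run one process for each header $h=\langle e,c,d,n,p,p',L,k,k'\rangle$, and
$R$ consists of the requests made by all of them. The process for $h$ takes
$f$ to be the $e$th partial computable function and puts $\rho=p/n^3$ and
$\theta=p'/n^3$. It is idle unless $0<\rho<1$ and $L\ge1$. It computes the
$\ell_i$ and $N$, and is idle if $N=0$. It puts
\[
b=\lceil\log N\rceil+1,\qquad r_i=\ell_i-k-b-c\quad(0\le i\le N),
\]
and is idle unless $r_N\ge0$ and $|h|+r_0\le n$. Finally, it waits until it
sees that $\K(h)\le k$.

Let $g$ be $h$ padded with zeros to length $n-r_0$. Throughout, a pair $(u,v)$
of strings of length $r_0$ stands for the pair
\[
x=gu,\qquad y=g(u\oplus v).
\]
At any moment, let $\widehat\K_s(z|z')$ be the minimum of $\K_s(z|z')+d$ and
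of the numbers $l+c$ for the requests $(z,z',l)$ made so far by this process.
Define $\widehat E_s$ and $\widehat M_s$ from $\widehat\K_s$. To \emph{pause}
means to search for a stage $s$, larger than all stages found before, such
that $f(\cdot,\cdot,s)$ differs from $\widehat E_s/\widehat M_s$ by less than
$\theta$ on all pairs of extensions of $h$ of length $n$.

The process maintains a rational-valued function $\Psi(u,v)$, initially $0$.
At the start of round $i$ it has $i$-cylinders $A_i$ and $B_i$ such that the
mean of $\Psi$ over $A_i\times B_i$ is at most $0$. Here
$A_0=B_0=\{0,1\}^{r_0}$. For $i=0,\dots,N-1$, round $i$ has four steps.
\begin{enumerate}
\item For all $(u,v)\in A_i\times B_i$, request $(x,\lambda,\ell_i-c)$ and
$(y,\lambda,\ell_i-c)$. Pause, and call the stage found $s_i$.
\item Let $w_{i,u}(v)=2^{-\K_{s_i}(y|x)}$ and add $X_iw_{i,u}(v)$ to
$\Psi(u,v)$. Let $B_{i+1}$ be the first $(i+1)$-cylinder in $B_i$ such that
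the mean of $\Psi$ over $A_i\times B_{i+1}$ is at most $0$.
\item For all $(u,v)\in A_i\times B_{i+1}$, request $(x,y,\ell_{i+1}-k-c)$ and
$(y,x,\ell_{i+1}-k-c)$. Pause, and call the stage found $t_i$.
\item Let $w_i(u)=2^{k-\K_{t_i}(x)}$ and add $X_iw_i(u)$ to $\Psi(u,v)$. Let
$A_{i+1}$ be the first $(i+1)$-cylinder in $A_i$ such that the mean of $\Psi$
over $A_{i+1}\times B_{i+1}$ is at most $0$.
\end{enumerate}
The cylinders in steps 2 and 4 exist by Lemma~\ref{lem:excess}(a).

\begin{claim}
$R$ is a request set.
\end{claim}
\begin{proof}
In step 1, each of $x$ and $y$ ranges over $2^{r_i}$ strings, and the
requested length is $r_i+k+b$. So the requests of process $h$ with condition
$\lambda$ have total weight at most $N2^{1-k-b}\le2^{-k}\le2^{-\K(h)}$. Summed
over $h$, this is at most~$1$. A condition $z\ne\lambda$ is used by at most
one process, because headers are prefix-free. In step 3 it occurs with at most
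$2^{r_{i+1}}$ strings, namely those that differ from $z$ by a member of
$B_{i+1}$ on the last $r_0$ bits. The requested length is $r_{i+1}+b$, so the
total weight for $z$ is at most $N2^{-b}\le1$.
\end{proof}

Now let the data of the proposition be given. We may assume $N\ge1$, so that
$L\le n$. Choose a header $h$ for these data that is calibrated for~$0$; the
entry $k'$ plays no role here. By Lemma~\ref{lem:header}(b), $k$ and $|h|$ are
at most $32\log n+O(1)$, where the constant depends on $e$, $c$, and $d$. For
large $n$ we thus have $k+b+c\le40\log n\le L$ and $|h|\le\sqrt n$, and the
process starts its rounds.

Every pause ends. Otherwise the process would make no further requests. No
other process makes requests about extensions of $h$, so $\widehat\K_s$ would
eventually equal $\K^{c,d}$ on the finitely many arguments involved. But then
\eqref{eq:hyp} would end the pause.

After the last round, choose $(u,v)\in A_N\times B_N$ with $\Psi(u,v)\le0$,
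and let $(x,y)$ be the corresponding pair. Call a round $i<N$ \emph{good} if
\[
\K_{s_i}(y|x)+d\ge\ell_i-k-D\qquad\text{and}\qquad
\K_{t_i}(x)+d\ge\ell_i-D .
\]

\begin{claim}\label{claim:good}
At most $2^{c_1+4+c-d-D}N$ rounds are not good.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:excess}(b) to the functions $w_{i,u}$ and to the
functions $w_i$, in both cases with the upper bound obtained by using $\K$ in
place of its approximations. Adding the two inequalities, and using
$\Psi(u,v)\le0$, Kraft's inequality, and Lemma~\ref{lem:header}(c), we get
\[
\sum_{i<N}\Big(2^{r_i-\K_{s_i}(y|x)}+2^{r_i+k-\K_{t_i}(x)}\Big)
\le2+2^{c_1+1}\le2^{c_1+2}.
\]
A round that is not good contributes more than $2^{D+d-b-c}$, and $2^b<4N$.
\end{proof}

\begin{claim}\label{claim:swing}
If rounds $i$ and $i+1$ are good, then $(s_i,t_i,s_{i+1})$ is a swing of depth
$\Gamma$ on $(x,y)$.
\end{claim}
\begin{proof}
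Let $j$ be a good round. At the pause that yields $s_j$, all requests so far
with a nonempty condition satisfy $l+c\ge\ell_j-k$. So
$\widehat E_{s_j}\ge\ell_j-k-D$, and $\widehat M_{s_j}\le\ell_j$ by step 1.
Hence
\begin{equation}\label{eq:high}
f(x,y,s_j)>1-\frac{k+D}{\ell_j}-\theta .
\end{equation}
At the pause that yields $t_i$, all requests so far with condition $\lambda$
satisfy $l+c\ge\ell_i$. So $\widehat M_{t_i}\ge\ell_i-D$, and
$\widehat E_{t_i}\le\ell_{i+1}-k$ by step 3. Let $\Delta=\ell_i-\ell_{i+1}$.
Then $\Delta\ge(1-\rho)\ell_i>2D$ because $\Gamma>0$, and hence
\begin{equation}\label{eq:low}
f(x,y,t_i)<1-\frac{\Delta+k-D}{\ell_i-D}+\theta
\le1-\frac{\Delta+k-D}{\ell_i}+\theta .
\end{equation}
For $j=i$ and $j=i+1$, subtracting \eqref{eq:low} from \eqref{eq:high} gives
\begin{align*}
f(x,y,s_j)-f(x,y,t_i)
&>\frac{\Delta+k-D}{\ell_i}-\frac{k+D}{\ell_{i+1}}-2\theta\\
&\ge\frac{\Delta}{\ell_i}\Big(1-\frac{k}{\ell_{i+1}}\Big)
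-\frac{2D}{\ell_{i+1}}-2\theta\ \ge\ \Gamma .\qedhere
\end{align*}
\end{proof}

Each round that is not good rules out at most two of the $N-1$ values of $i$
in Claim~\ref{claim:swing}. So the proposition follows from
Claim~\ref{claim:good}.
\end{proof}

\subsubsection*{The lower bounds}
The next theorem matches all bounds in Proposition~\ref{prop:upper}. It does
not require the error to be computable.

\begin{theorem}\label{thm:tradeoff}
\begin{enumerate}[\rm(a)]
\item For every $\eta>0$ there is a constant $B$ such that for every estimator
$f$, almost all $n$, and all $\eps\in[B/n,1/2)$ with $\err_f(n)\le\eps$,
\[
\osc_f(n)\ge(1-\eta)\Phi(n,\eps)-6 .
\]
\item There is a constant $\gamma>0$ such that for every estimator $f$, almost
all $n$, and all $\eps\in[0,1/2)$ with $\err_f(n)\le\eps$, we have
$\osc_f(n)\ge\gamma\,\Phi(n,\eps)$.
\item If $\eps\in[0,1/2)$ is fixed and $\err_f(n)\le\eps$ for almost all $n$,
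then $\var_f(n)\ge(2\kappa(\eps)-o(1))\ln n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:construction} with $d=0$ and a fixed $c$ such
that $\K^{c,0}=\K$. Its parameters satisfy
$\ell_i\ge\rho^i\ell_0-1/(1-\rho)$, and $\ell_0\ge n/2$ for large $n$.
Consequently
\begin{equation}\label{eq:N}
N\ge\frac{\ln(n/4L)}{\ln(1/\rho)}-1\qquad\text{if }L\ge\frac1{1-\rho}.
\end{equation}

(a) It suffices to obtain the factor $1-3\eta$ for $\eta<1/3$. Fix an integer
$D\ge1$ with $2^{c_1+5+c-D}\le\eta$, and assume $B\ge3$. Write $q=1-2\eps$ and
$\Lambda=\ln(1/q)$. If $q\le1/n$, then $\Phi\le2$ and there is nothing to
prove. Otherwise $2\eps$ and $q$ are both at least $1/n$ and have sum $1$, so
$\sigma:=\eta\eps q\ge\eta/(4n)$. For large $n$ we can therefore choose
multiples $\rho$ and $\theta$ of $n^{-3}$ with
\[
q-2\sigma\le\rho\le q-\sigma,\qquad\eps<\theta\le\eps+\sigma/8 .
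\]
Then $2\eps+\sigma\le1-\rho\le4\eps$. Let
$L=\lceil(320\,\eps\log n+4D)/\sigma\rceil$. We have $L\ge40\log n$ and
$L\ge1/\eps\ge1/(1-\rho)$, and
\[
\Gamma\ge(2\eps+\sigma)-\frac{160\,\eps\log n+2D}{L}
-\Big(2\eps+\frac\sigma4\Big)\ge\frac\sigma4>0 .
\]
The proposition and Remark~\ref{rem:swings} give $\osc_f(n)\ge2(1-\eta)N-2$.

It remains to estimate $N$. There is a constant $C$, depending only on $\eta$
and $U$, such that $4L\le C(1+\eps\log n)/(\eps q)$. Put $z=\eps n$. Since
$3\le z\le n$ and $(\log t)/t$ is decreasing for $t\ge3$, we have
$\eps\log n\le\log z$. So if $B$ is large enough in terms of $\eta$ and $C$,
then
\[
\ln\frac{n}{4L}\ge\ln z-\ln(1+\log z)-\ln C-\Lambda
\ge(1-\eta)\ln(1+z)-\Lambda .
\]
By Bernoulli's inequality $q\ge\rho\ge q(1-2\eta\eps)\ge q^{1+\eta}$, that is,
$\Lambda\le\ln(1/\rho)\le(1+\eta)\Lambda$. Now \eqref{eq:N} yields
$N\ge\frac{1-\eta}{1+\eta}\cdot\frac\Phi2-2$, and so
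\[
\osc_f(n)\ge\frac{(1-\eta)^2}{1+\eta}\,\Phi-6\ge(1-3\eta)\Phi-6 .
\]

(b) Take $B$ from (a) for $\eta=1/2$. Since $\osc_f(n)\ge1$, we get
$\osc_f(n)\ge\Phi(n,\eps)/14$ for $\eps\ge B/n$. If $\eps<B/n$, we apply this
to $B/n$ in place of $\eps$. That suffices, because $\Phi(n,\eps)\le n$,
whereas $\Phi(n,B/n)\ge n\ln(1+B)/(2B)$ for large $n$ by~\eqref{eq:Lambda}.

(c) Fix $\rho_0\in(0,1-2\eps)$. Let $\rho$ and $\theta$ be the least multiples
of $n^{-3}$ that exceed $\rho_0$ and $\eps$, respectively, and let
$L=\lceil\log^2n\rceil$ and $D=\lceil\log\log n\rceil$. Then
$\Gamma\to1-2\eps-\rho_0$. By~\eqref{eq:N} the proposition provides at least
$(1-o(1))\ln n/\ln(1/\rho_0)$ swings of depth $\Gamma$. Apply
Remark~\ref{rem:swings} and take the supremum over $\rho_0$.
\end{proof}

\subsubsection*{Dependence on the machine}
Padding all programs to lengths divisible by $j$ gives an optimal machine for
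which $2n/j+o(n)$ phases suffice~\cite{BB}. So $\gamma$ must depend on $U$. At
the other extreme, the factor $2$ in the upper bound $2n+O(1)$ cannot be
lowered for all machines at once.

\begin{proposition}\label{prop:machine}
For every $\delta>0$ there is an optimal prefix-free machine such that, if
$\NID$ is defined from this machine, every approximation $f$ of $\NID$
satisfies $\osc_f(n)\ge(2-\delta)n$ for almost all $n$.
\end{proposition}

\begin{proof}
Let $d\ge1$. Consider the machine that on input $0p$ runs the Kraft--Chaitin
machine for $R$ on $p$, and on input $1^dp$ runs $U$ on $p$. It is prefix-free
and optimal, and its complexity function is $\K^{1,d}$. Apply
Proposition~\ref{prop:construction} with $c=1$, $D=0$, $\rho=1-1/n$,
$\theta=n^{-3}$, and $L=\lceil80\log n\rceil$. Then
$\Gamma\ge1/(2n)-2n^{-3}>0$. Moreover $\ell_{i+1}=\ell_i-1$ for $i\le N$, so
$N=n-o(n)$. Hence $\osc_f(n)\ge(2-2^{c_1+7-d}-o(1))n$, and it remains to take
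$d$ large.
\end{proof}

\section{$\NID$ has linearly many oscillations}\label{sec:main}

For strings of equal length, the linear lower bound is the case $\eps=0$ of
Theorem~\ref{thm:tradeoff}(b). That proof uses up some bits of $y$ in every
round, so a different source of oscillations is needed when $y$ is short.

Informally, we again confine $x$ to a shrinking sequence of cylinders. A
description of $x$ in round $i$ has to include the number $i$. Let $y$ encode
a residue $j$ modulo $2^a$. In the rounds $i\equiv j$, knowing $y$ saves $a$
bits of this description, so $\K_s(x|y)$ drops further than $\K_s(x)$ does. In
a typical round it saves nothing. The universal machine can hide this effect
for a few residues, but not for all of them.

\begin{theorem}\label{thm:main}
There are constants $\gamma>0$ and $m_0$, depending only on $U$, such that the
following holds for every computable approximation $f$ of $\NID$ and almost
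all $n$. For every $m$ with $m_0\le m\le n$ there are strings $x$ of length
$n$ and $y$ of length $m$ with
\[
\osc_f(x,y)\ge\gamma n .
\]
\end{theorem}

\begin{proof}
With each header $h=\langle e,c,n,m,k,k'\rangle$ we associate a process, in
which $f$ is the $e$th partial computable function. Put
\[
a=4c+11,\qquad P=2^a,\qquad N=P\Big\lfloor\frac{n}{4P}\Big\rfloor .
\]
The process is idle unless $c\ge1$, $m\ge a$, $N\ge1$, and $|h|\le n/2$. Let
\[
b=\lceil\log N\rceil,\qquad\delta=k-k',\qquad
r_i=\lfloor n/2\rfloor-i,\qquad\ell_i=r_i+k+b+c .
\]
Let $y_0,\dots,y_{P-1}$ be the first $P$ strings of length $m$. Let $g$ be $h$
padded with zeros to length $n-r_0$, and write $x_u=gu$ for
$u\in\{0,1\}^{r_0}$.

The process starts with $A_0=\{0,1\}^{r_0}$ and $\Psi=0$. In round
$i=0,\dots,N-1$ it searches for a stage $s_i$, larger than the stages found
before, such that for all $u\in A_i$ and $j<P$,
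\begin{enumerate}[(i)]
\item $|f(x_u,y_j,s_i)-\NID_{s_i}(x_u,y_j)|<1/n$,
\item $M_{s_i}(x_u,y_j)\le\ell_i$,
\item $E_{s_i}(x_u,y_j)\le\ell_i-\delta-a$ in case $j\equiv i\pmod P$.
\end{enumerate}
It then puts
\[
w_i(u)=2^{k-\K_{s_i}(x_u)}+\frac1P\sum_{j<P}2^{k'-\K_{s_i}(x_u|y_j)},
\]
adds $X_iw_i$ to $\Psi$, and lets $A_{i+1}$ be the first $(i+1)$-cylinder in
$A_i$ over which $\Psi$ has mean at most $0$. This cylinder exists by
Lemma~\ref{lem:excess}(a) and induction.

From now on, $e$ is an index of the given approximation, $a\le m\le n$, and
$h$ is calibrated for $m$. Then $k$, $k'$, and $|h|$ are $O(\log n)$. So for
$n$ large in terms of $e$ and $c$, the process is not idle and
$n/5\le\ell_i\le n$ for all $i\le N$.

\begin{claim}\label{claim:ends}
If $c$ exceeds a constant that depends only on $U$, and $n$ is large, then the
process completes all rounds.
\end{claim}
\begin{proof}
Suppose that round $i$ is reached, and let $u\in A_i$. From $h$ and $i$ one
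finds $A_i$ by simulating the process. So $x_u$ has a self-delimiting
description that consists of a shortest program for $h$, the number $i$
written in $b$ bits, and the last $r_i$ bits of $u$. Thus
\[
\K(x_u)\le k+b+r_i+O(1).
\]
Now let $j\equiv i\pmod P$. Given $y_j$, we know $m$ and $j$. So we may use a
program for $h$ given $m$, and replace $i$ by $\lfloor i/P\rfloor$, which
takes $b-a$ bits. Thus
\[
\K(x_u|y_j)\le k'+b-a+r_i+O(1).
\]
The two decoding machines are the same for all headers, so both constants
depend only on $U$. Let $c$ exceed them. For all $j<P$, the values $\K(y_j)$
and $\K(y_j|x_u)$ are $O(\log n)$, and hence smaller than $r_i$ for large $n$.
Therefore (ii) and (iii) hold at almost all stages. So does (i), since $f$
converges to $\NID$.
\end{proof}

Let $w$ be defined like $w_i$, with $\K$ in place of $\K_{s_i}$. Then
$w_i\le w$.

\begin{claim}\label{claim:total}
If $c$ exceeds a constant that depends only on $U$, then
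$w(\{0,1\}^{r_0})\le2^{c-1}$.
\end{claim}
\begin{proof}
The first summand of $w$ has total at most $2^{c_1}$ by
Lemma~\ref{lem:header}(c). To bound the second, consider for all headers $h$
of the present format and all numbers $m$ the function
\[
p(h|m)=\frac1{2c^2P}\sum_{j<P}\ \sum_{x\sqsupseteq h}2^{-\K(x|y_j)} .
\]
Here $c$ and $P$ are read off $h$, the $y_j$ have length $m$, and we put
$p=0$ unless $c\ge1$ and $2^m\ge P$. This function is approximable from below.
By Kraft's inequality, the headers with a given $c$ contribute at most
$1/(2c^2)$ to $\sum_hp(h|m)$, so this sum is at most $1$. For our calibrated
header, the coding theorem and Lemma~\ref{lem:header}(a) give
$p(h|m)=O(2^{-k'})$. Hence $w$ has total $O(c^2)$, with a constant that
depends only on~$U$.
\end{proof}

Fix $c$ as required by both claims, and let $m_0=a$. Choose $u\in A_N$ with
$\Psi(u)\le0$, and let $x=x_u$. By Lemma~\ref{lem:excess}(b) and
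Claim~\ref{claim:total},
\begin{equation}\label{eq:budget}
\sum_{i<N}2^{r_i}w_i(u)\le2^c .
\end{equation}
Split the rounds into $N/P$ \emph{blocks} of $P$ consecutive rounds. For a
block $I$ and $j<P$, let $i$ be the member of $I$ with $i\equiv j\pmod P$, and
put
\[
\mathrm{cost}(I,j)=2^{r_i+k-\K_{s_i}(x)}
+\frac1P\sum_{i'\in I}2^{r_{i'}+k'-\K_{s_{i'}}(x|y_j)} .
\]
The sum of all costs is the left side of~\eqref{eq:budget}. So we can fix $j$
with $\sum_I\mathrm{cost}(I,j)\le2^c/P$. Let $y=y_j$, and call $I$ \emph{good}
if $\mathrm{cost}(I,j)\le2^{c+3}/N$. At most $N/(8P)$ blocks are not good.

\begin{claim}\label{claim:triple}
For large $n$, any three consecutive good blocks contain rounds
$i_1<i_2<i_3$ such that $(s_{i_1},s_{i_2},s_{i_3})$ is a swing of depth
$1/(2n)$ on $(x,y)$.
\end{claim}
\begin{proof}
A good block has cost less than $2^{c+4-b}$. For its round $i\equiv j$ we
therefore have $\K_{s_i}(x)\ge\ell_i-2c-4$, and with (iii),
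\begin{equation}\label{eq:low2}
\NID_{s_i}(x,y)\le\frac{\ell_i-\delta-a}{\ell_i-2c-4}
=1-\frac{\delta+2c+7}{\ell_i-2c-4}.
\end{equation}
The block also contains a round $i'$ with
$\K_{s_{i'}}(x|y)\ge\ell_{i'}-\delta-2c-4$, and with (ii),
\begin{equation}\label{eq:high2}
\NID_{s_{i'}}(x,y)\ge1-\frac{\delta+2c+4}{\ell_{i'}} .
\end{equation}
Take $i=i_2$ as in~\eqref{eq:low2} from the middle block, and take $i'=i_1$
and $i'=i_3$ as in~\eqref{eq:high2} from the outer blocks. The denominators
in \eqref{eq:low2} and \eqref{eq:high2} are of order $n$ and differ by at most
the constant $2P+2c+4$, and $|\delta|=O(\log n)$. Hence
\[
\NID_{s_{i'}}(x,y)-\NID_{s_i}(x,y)
\ge\frac3{\ell_{i'}}-O\Big(\frac{\log n}{n^2}\Big)\ge\frac5{2n}
\]
for large $n$. The claim follows from (i).
\end{proof}

Group the blocks into $\lfloor N/(3P)\rfloor$ disjoint triples of consecutive
blocks. At least $N/(3P)-1-N/(8P)\ge N/(5P)-1$ triples consist of good blocks.
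Since $N\ge n/4-P$, Claim~\ref{claim:triple} and Remark~\ref{rem:swings} give
$\osc_f(x,y)\ge n/(10P)-3$. All estimates were uniform in $m$, so the theorem
holds with $\gamma=1/(11P)$.
\end{proof}

Some lower bound on $m$ is necessary, because $\NID(x,\lambda)=1$ for almost
all~$x$.

\begin{corollary}
For every $m\ge m_0$ there is a string $y$ of length $m$ such that the
function $x\mapsto\NID(x,y)$ has no computable approximation with $o(|x|)$
phases. In particular, this function is not in the oscillation hierarchy.
\end{corollary}

\begin{proof}
Otherwise we could combine $2^m$ such approximations, use $\NID_s$ on all
other pairs, and obtain an approximation that contradicts
Theorem~\ref{thm:main}.
\end{proof}

We have determined the effect of an error only for strings of equal length,
and Proposition~\ref{prop:machine} approaches the factor $2$ without
attaining it.

\begin{question}
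What is the optimal number of phases for error $\eps$ when the two lengths are
very different? Is there an optimal machine for which every approximation of
$\NID$ has $(2-o(1))n$ phases on some pair of strings of length $n$?
\end{question}

\end{document}
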